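\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{{\bf p}}
\newcommand{\q}{{\bf q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Capa}{cap}

\begin{document}

\title{Rigidity of random graphs in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peled and Peleg determined, for $p=o(n^{-1/2})$, the largest dimension in which a generic framework on $G(n,p)$ is rigid. We study this question for all frameworks in general position at once. If $np\ge n^{\varepsilon}$ and $p\le1-\varepsilon$, the answer has order $np/\log n$. Up to dimension $cnp/\log n$ every such framework is globally rigid. From dimension $Cnp/\log n$ on, some of them move continuously, although their bars exceed Maxwell's count by a factor of order $\log n$. In contrast, if $1\ll np\le n^{o(1)}$, then in every dimension $d$ every framework in general position has a rigidity matrix of rank $(1+o(1))\min(|E|,dn)$. This follows from an asymptotic formula for the rank of an arbitrary framework of large girth.
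\end{abstract}
\maketitle

\section{Introduction}

A framework $(G,\p)$ in $\R^d$ consists of a graph $G=(V,E)$ and a map $\p:V\to\R^d$. It is \emph{flexible} if its vertices can be moved continuously so that the edges keep their lengths while some other distance changes. It is \emph{globally rigid} if its edge lengths determine all its distances. Rigidity is usually studied for \emph{generic} $\p$, whose coordinates are algebraically independent, since it then depends only on $G$~\cite{AR}. The natural geometric substitute for this assumption is \emph{general position}: every $d+1$ of the points are affinely independent.

Much is known about generic frameworks on the random graph $G(n,p)$. In a fixed dimension they become rigid when the minimum degree allows it~\cite{LNPR}. In high dimension the obstacle is Maxwell's count, which says that a generically rigid graph has at least $dn-\binom{d+1}2$ edges. Krivelevich, Lew and Michaeli~\cite{KLM1} conjectured that this count is asymptotically sharp when $np\gg\log n$. Peled and Peleg~\cite{PP} proved the conjecture for $p=o(n^{-1/2})$, where the largest dimension is $(1/2+o(1))np$. The order of magnitude $np$ is now known for all $p\ge2\log n/n$~\cite{KLM2}; see also~\cite{JLV,KLM3}.

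Non-generic frameworks on $G(n,p)$ have been studied in fixed dimension~\cite{BT,GIMPS,BPPRS}. On the line, genericity turns out to be irrelevant. Montgomery, Nenadov, Portier and Szab\'o~\cite{MNPS} proved that once the random graph has minimum degree two, it determines \emph{all} injective configurations simultaneously. We ask what remains of this in high dimension:

\begin{center}
{\em For which $d$ is every framework in general position\\ on $G(n,p)$ rigid in $\R^d$?}
\end{center}

Here the framework may depend on the graph. General position excludes the familiar degeneracies: any $d$ bars at a vertex have independent directions, and no vertex with $d+1$ neighbors can be reflected. One might therefore expect the generic answer, at least up to a constant factor. Our first main theorem shows that this is false, and finds the correct order for all polynomial densities. We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''.

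\begin{maintheorem}\label{thm:threshold}
For every $\varepsilon>0$ there is $C>0$ such that if $n^{-1+\varepsilon}\le p\le1-\varepsilon$ and $G\sim G(n,p)$, then a.a.s.\ the following hold.
\begin{enumerate}[(i)]
\item For every $d\le np/(200\log n)$, every framework $(G,\p)$ in general position in $\R^d$ is globally rigid and infinitesimally rigid.
\item For every $Cnp/\log n\le d<n$, some framework $(G,\p)$ in general position in $\R^d$ is flexible.
\end{enumerate}
\end{maintheorem}

Thus $G(n,1/2)$ carries a mechanism in general position in dimension $O(n/\log n)$, while it is generically rigid up to dimension about $7n/32$~\cite{JLV}. Part (i) holds for all $p$. Part (ii) has the following more precise form. It shows that the gap between generic and general position is unbounded as soon as $\log(np)\gg\sqrt{\log n}$.

\begin{theorem}\label{thm:flex}
Fix $0<\varepsilon<1$ and let $G\sim G(n,p)$.
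\begin{enumerate}[(a)]
\item If $np\ge e^{\sqrt{\log n}}$ and $p\le 1-\varepsilon$, then a.a.s.\ $G$ has a flexible framework in general position in $\R^d$ whenever
\[
\frac{1000}{\varepsilon}\cdot\frac{np\log n}{\log^2(np)}\le d<n.
\]
\item Let $0<p<1$ be fixed and $b=1/(1-p)$. A.a.s.\ $G$ has a framework in general position in $\R^d$ that is not globally rigid whenever $(1+\varepsilon)n/\log_bn\le d<n$. It can be chosen flexible if $d\ge(2+\varepsilon)n/\log_bn$.
\end{enumerate}
\end{theorem}

It is natural to ask how many degrees of freedom such frameworks can have. Our second main theorem shows that, for subpolynomial degrees, Maxwell's count does predict this number for every framework in general position. Let $R(G,\p)$ denote the $|E|\times dn$ rigidity matrix.

\begin{maintheorem}\label{thm:rank}
Suppose that $np\to\infty$ and $np\le n^{o(1)}$, and let $G\sim G(n,p)$. Then a.a.s., for every $d<n$ and every $\p$ in general position in $\R^d$,
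\[
\rank R(G,\p)=(1+o(1))\min\big(|E(G)|,\,dn\big),
\]
where the error term does not depend on $d$ or $\p$.
\end{maintheorem}

In the range of Theorem~\ref{thm:rank}, once $d\le np/2$, every framework in general position can be made infinitesimally rigid by adding $o(dn)$ bars. By Theorem~\ref{thm:flex}(a), the extra bars are sometimes needed even when $d=o(np)$.

Theorem~\ref{thm:rank} comes from a deterministic result that makes no assumption on $\p$. Let $\nu(G,\p)$ be the largest number of edges of $G$ that can be oriented so that, for every vertex $u$, the vectors $\p(u)-\p(v)$ over the edges $u\to v$ are linearly independent.

\begin{theorem}\label{thm:girth}
Let $g\ge2$ be an integer and $G$ a graph with no cycle of length at most $g$. For every $d$ and every $\p:V\to\R^d$,
\[
\Big(1-\frac5{\log g}\Big)\,\nu(G,\p)\le\rank R(G,\p)\le\nu(G,\p).
\]
\end{theorem}

In general position, $\nu(G,\p)$ is the largest number of edges that can be oriented with out-degrees at most $d$, so it does not depend on $\p$. Hence, on a graph with few short cycles, all frameworks in general position have asymptotically the generic rank. The closest earlier result is due to Peled~\cite{Peled}, who computed the asymptotic \emph{generic} rank, for \emph{fixed} $d$, of $G(n,c/n)$, of random graphs with given degrees, and of regular graphs of large girth. Theorem~\ref{thm:girth} carries these formulas over to all frameworks in general position, and its error term depends on neither the dimension nor the degrees.

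\medskip

The mechanisms have the form $\p_t(v)=x_v+e^{it}y_v$ in $\C^m$. Rotating one summand against another is how Grasegger, Legersk\'y and Schicho~\cite{GLS} construct flexible frameworks in the plane. Our task is to reach general position in a small dimension. We give each vertex a few coordinates for $x_v$, and let $y_v$ use all the coordinates that its neighbors were not given. Each of the two families is very degenerate, but together they satisfy Hall's condition. A change of basis that preserves the pairing between them then puts the sums in general position.

For the matching bound we observe that two frameworks with the same edge lengths give a matrix of low rank that vanishes on $G$. We analyze it with the sparse-basis method of Golovnev, Regev and Weinstein~\cite{GRW}, in the form developed by Alon, Balla, Gishboliner, Mond and Mousset~\cite{ABGMM}.

For Theorem~\ref{thm:girth} we rescale the rigidity matrix, in the spirit of the rank bounds for design matrices~\cite{BDWY,DGOS}. We then insert random signs, as Godsil and Gutman~\cite{GG} did for matchings. Gurvits's inequality~\cite{Gurvits} shows that some signed matrix has a large determinant, and large girth makes the signs invisible to the low moments of the spectrum. The passage from a determinant to a kernel is the one used in L\"uck's approximation theorem~\cite{Luck}.

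\subsection{Dense graphs and matrix completion}

The randomness in Theorem~\ref{thm:threshold}(i) cannot be replaced by density. Graphs of minimum degree $(1-\varepsilon)n$, with $\varepsilon<1/2$, are generically rigid up to a dimension linear in $n$~\cite{JLV}. In general position they can fail in a polylogarithmic dimension.

\begin{theorem}\label{thm:dense}
Fix $0<\varepsilon<1$. For all large $n$ there is an $n$-vertex graph of minimum degree at least $(1-\varepsilon)n$ with a flexible framework in general position in dimension $O(\varepsilon^{-1}\log^2n)$.
\end{theorem}

Our methods also apply to matrix completion. Call a real matrix of rank $r$ \emph{nondegenerate} if all its $r\times r$ minors are nonzero. A set $\Omega$ of positions \emph{determines} it if no other matrix of rank at most $r$ agrees with it on $\Omega$. The classical lower bound of order $nr\log n$ on the number of random positions~\cite{CT} uses block-diagonal matrices, which are highly degenerate. The logarithm remains necessary if one sample is to determine all nondegenerate matrices.

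\begin{theorem}\label{thm:completion}
For every $\varepsilon>0$ there is $C>0$ such that the following holds a.a.s. Let $n^{-1+\varepsilon}\le p\le1-\varepsilon$, and let $\Omega\subseteq[n]^2$ contain each position independently with probability $p$. If $r\le np/(200\log n)$, then $\Omega$ determines every nondegenerate $n\times n$ matrix of rank $r$. If $Cnp/\log n\le r<n$, then it fails to determine some such matrix.
\end{theorem}

Section~\ref{sec:prel} collects the tools we use. The theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:open} describes what remains open.

\section{Preliminaries}\label{sec:prel}

Logarithms are natural unless a base is shown, and $n=|V|$ is assumed large in asymptotic statements.

\subsection{Frameworks in general position}

Two maps $\p,\q:V\to\R^d$ are \emph{congruent on} $A\subseteq V$ if $\|\p(u)-\p(v)\|=\|\q(u)-\q(v)\|$ for all $u,v\in A$. They are \emph{equivalent} if this holds for all edges $uv$ of $G$. So $(G,\p)$ is globally rigid if every $\q:V\to\R^d$ equivalent to $\p$ is congruent to it on $V$. The rigidity matrix $R(G,\p)$ represents the linear map
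\[
\xi\in(\R^d)^V\longmapsto\big(\langle\p(u)-\p(v),\xi(u)-\xi(v)\rangle\big)_{uv\in E}.
\]
A framework in general position, with $n>d$, is \emph{infinitesimally rigid} if $R(G,\p)$ and $R(K_n,\p)$ have the same kernel. The first two facts below are standard; the second is the averaging technique (see~\cite{CW}).

\begin{fact}\label{fct:tri}
Let $\p$ be in general position, and let $\q$ be equivalent to $\p$ and congruent to it on $A$. If $v$ has at least $d+1$ neighbors in $A$, then $\p$ and $\q$ are congruent on $A\cup\{v\}$.
\end{fact}
\begin{proof}
After an isometry, $\q=\p$ on $A$. If $\q(v)\ne\p(v)$, then the neighbors of $v$ in $A$ lie on the hyperplane bisecting these two points, contrary to general position.
\end{proof}

\begin{fact}\label{fct:avg}
If all frameworks on $G$ in general position in $\R^d$ are globally rigid, then they are all infinitesimally rigid.
\end{fact}
\begin{proof}
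Let $\xi\in\ker R(G,\p)$. The squared distances between $u$ and $v$ in $\p+t\xi$ and in $\p-t\xi$ differ by $4t\langle\p(u)-\p(v),\xi(u)-\xi(v)\rangle$. For small $t>0$ these two maps are equivalent and in general position. Hence they are congruent, and $\xi\in\ker R(K_n,\p)$.
\end{proof}

Vectors in $\R^m$ are in \emph{linear general position} if every $m$ of them are linearly independent. From now on, a \emph{generic} choice is one that avoids the zero sets of finitely many nonzero polynomials.

\begin{claim}\label{clm:scalars}
Let $(z_v)_{v\in V}$ be in linear general position in $\R^m$. For generic real $\lambda_v$, the points $\lambda_vz_v$ are in general position in $\R^m$. For generic complex $\lambda_v$, they are in general position in $\C^m=\R^{2m}$.
\end{claim}
\begin{proof}
For an $m$-set $Y$, let $D_Y\ne0$ be the determinant of $(z_v)_{v\in Y}$. In the real case, for $|Y|=m+1$, the determinant with columns $(1,\lambda_vz_v)$, $v\in Y$, equals
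\[
\sum_{v\in Y}\pm D_{Y\setminus\{v\}}\prod_{u\in Y\setminus\{v\}}\lambda_u .
\]
In the complex case, $2m+1$ points indexed by $Y$ are affinely independent over $\R$ if and only if the determinant with columns $(1,\lambda_vz_v,\bar\lambda_vz_v)$ is nonzero. It equals
\[
\sum\pm D_{Y_1}D_{Y_2}\prod_{u\in Y_1}\lambda_u\prod_{u\in Y_2}\bar\lambda_u,
\]
summed over ordered pairs of disjoint $m$-subsets $Y_1,Y_2$ of $Y$. In both sums the monomials are distinct and their coefficients are nonzero.
\end{proof}

\begin{fact}\label{fct:up}
Appending a generic coordinate to each point preserves general position, and also linear general position.
\end{fact}
\begin{proof}
Expand each relevant determinant along the new coordinate. Its cofactors are nonzero by assumption.
\end{proof}

Appending the same coordinate to two maps does not change the differences between their squared distances, or between their inner products. Thus flexibility and failure of global rigidity in general position pass from dimension $d$ to all dimensions between $d$ and $n-1$.

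\subsection{Two results on polynomials}

The \emph{zero pattern} of a list of polynomials at a point records which of them vanish there.

\begin{fact}[R\'onyai, Babai and Ganapathy~\cite{RBG}]\label{fct:RBG}
A list of $h$ polynomials of degree at most $k$ in $s$ variables has at most $\binom{hk+s}{s}$ zero patterns.
\end{fact}

\begin{fact}[Gurvits~\cite{Gurvits}]\label{fct:gurvits}
Let $f(w_1,\dots,w_N)$ be a homogeneous polynomial of degree $N$ with nonnegative coefficients, which does not vanish when all $w_i$ have positive real part. Put
\[
\Capa f=\inf_{w_1,\dots,w_N>0}\frac{f(w)}{w_1\cdots w_N}.
\]
Then the coefficient of $w_1\cdots w_N$ in $f$ is at least $\frac{N!}{N^N}\Capa f\ge e^{1-N}\Capa f$.
\end{fact}

\subsection{Probabilistic inequalities}

We use the following case of Finner's generalized H\"older inequality.

\begin{fact}[Finner~\cite{Finner}]\label{fct:finner}
Let $\mathcal E_1,\dots,\mathcal E_h$ be events determined by independent random variables, each of which affects at most $k$ of the events. Then $\P(\bigcap_i\mathcal E_i)\le\prod_i\P(\mathcal E_i)^{1/k}$.
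\end{fact}

\begin{claim}\label{clm:expand}
Let $np\ge100\log n$, and let $G$ be a $p$-random subgraph of $K_n$ or of $K_{n,n}$. A.a.s.\ every nonempty set $B$ of at most $n/2$ vertices contains a vertex with at least $np/4$ neighbors outside $B$.
\end{claim}
\begin{proof}
The number of edges leaving $B$ is binomial with mean at least $|B|np/2$. By Chernoff's inequality it is below $|B|np/4$ with probability at most $e^{-|B|np/16}\le n^{-6|B|}$. There are at most $(2n)^{k}$ sets of size $k$, so a union bound finishes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Mechanisms in general position}

For a family of sets $(S_v)_{v\in V}$ and $Y\subseteq V$, write $S(Y)=\bigcup_{v\in Y}S_v$.

\begin{definition}
A \emph{separated system} of order $m$ for $G$ consists of sets $S_v,T_v\subseteq[m]$, $v\in V$, such that:
\begin{enumerate}[(S1)]
\item $S_u\cap T_v=\emptyset$ whenever $u=v$ or $uv\in E$;
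\item $|S(Y)|+|T(Y)|\ge|Y|$ for every $Y\subseteq V$ with $|Y|\le m$;
\item $S_u\cap T_v\ne\emptyset$ for some $u,v\in V$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:mechanism}
Suppose that $G$ has a separated system of order $m$. For $m\le d<n$, it has a framework in general position in $\R^d$ that is not globally rigid. For $2m\le d<n$, it has one that is flexible.
\end{lemma}
\begin{proof}
Let $H=(1/(i+j-1))_{i,j\in[m]}$ be the Hilbert matrix. It is positive definite, and all its minors are nonzero because they are Cauchy determinants. Let $Q=H^{1/2}$. Choose generic vectors $a_v,b_v\in\R^m$ supported on $S_v$ and $T_v$ respectively, and put
\[
z_v=Qa_v+Q^{-1}b_v .
\]

We claim that the $z_v$ are in linear general position. Fix an $m$-set $Y$. Since $Qz_v=Ha_v+b_v$, it suffices to show that $\det(Ha_v+b_v)_{v\in Y}$ is a nonzero polynomial in the free entries of the $a_v$ and $b_v$. Take two disjoint copies of $[m]$, and join each $v\in Y$ to $S_v$ in the first copy and to $T_v$ in the second. By (S2) and Hall's theorem, $Y$ can be matched into the two copies. Let $J_1$ and $J_2$ be the matched elements of the first and second copy. Set the entry corresponding to each matching edge to $1$, and all other entries to $0$. The columns become $He_j$ for $j\in J_1$ and $e_j$ for $j\in J_2$. Up to sign, their determinant is the minor of $H$ with rows $[m]\setminus J_2$ and columns $J_1$, where the empty minor is $1$. This is nonzero, which proves the claim.

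Choose generic complex numbers $\lambda_v$, and define
\[
\p_t(v)=\lambda_v\big(Qa_v+e^{it}Q^{-1}b_v\big)\in\C^m,\qquad t\in\R .
\]
By Claim~\ref{clm:scalars}, $\p_0$ is in general position in $\R^{2m}$. As $Q$ is symmetric, $\langle Qa_u,Q^{-1}b_v\rangle=\langle a_u,b_v\rangle$. Hence the Euclidean inner product of $\p_t(u)$ and $\p_t(v)$ is the real part of
\begin{equation}\label{eq:inner}
\lambda_u\bar\lambda_v\Big(\gamma_{uv}+e^{-it}\langle a_u,b_v\rangle+e^{it}\langle b_u,a_v\rangle\Big),
\end{equation}
where $\gamma_{uv}$ does not depend on $t$. By (S1), this expression is constant when $u=v$ or $uv\in E$. So all norms and all edge lengths are constant.

Now let $S_u\cap T_v\ne\emptyset$. The inner products at $t=0$ and $t=\pi$ differ by
\begin{equation}\label{eq:diff}
2\,\mathrm{Re}(\lambda_u\bar\lambda_v)\big(\langle a_u,b_v\rangle+\langle b_u,a_v\rangle\big),
\end{equation}
which is nonzero by genericity. The squared distance between $u$ and $v$ is therefore a nonconstant analytic function of $t$, and $(G,\p_0)$ is flexible in $\R^{2m}$.

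If instead the $\lambda_v$ are generic real numbers, then $\p_0$ and $\p_\pi$ lie in $\R^m$. They are equivalent but not congruent, and $\p_0$ is in general position by Claim~\ref{clm:scalars}. Higher dimensions follow from Fact~\ref{fct:up}.
\end{proof}

To find a separated system in $G(n,p)$, we fix the sets $S_v$ in advance and take the $T_v$ as large as (S1) allows.

\begin{lemma}\label{lem:system}
Let $m,K,\Delta,\ell$ be positive integers with $2K\le\ell\le m/2$ and $m\le n$. Let $S_v\subseteq[m]$, $v\in[n]$, be fixed $K$-sets such that every $j\in[m]$ lies in at most $\Delta$ of them, and $|S(Y)|\ge\ell$ whenever $|Y|>m/2$. Suppose that
\begin{equation}\label{eq:condition}
(1-p)^{\Delta}\,\ell\ge12K\log n .
\end{equation}
For $G\sim G(n,p)$, put $T_v=[m]\setminus S(N_G(v)\cup\{v\})$. Then a.a.s.\ the sets $S_v,T_v$ form a separated system for $G$. Moreover, a.a.s.\ $S(Y)\cap T(Y')\ne\emptyset$ whenever $|Y|,|Y'|>m/2$.
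\end{lemma}
\begin{proof}
Property (S1) holds by definition. Let $\theta=(1-p)^\Delta$. Fix a set $Y$ of $y$ vertices and a set $J\subseteq[m]$ with $|J|\ge\ell$. For $v\in Y$ and $j\in J\setminus S_v$, let $\mathcal E_{v,j}$ be the event that $j\notin T_v$, that is, that $v$ has a neighbor $u$ with $j\in S_u$. There are at least $y\ell/2$ such events, each of probability at most $1-\theta$. The pair $uv$ affects only the events $\mathcal E_{v,j}$ with $j\in S_u$ and $\mathcal E_{u,j}$ with $j\in S_v$, and there are at most $2K$ of these. By Fact~\ref{fct:finner} and \eqref{eq:condition},
\[
\P\big(T(Y)\cap J=\emptyset\big)\le\exp\Big(-\frac{\theta y\ell}{4K}\Big)\le n^{-3y}.
\]

For $1\le y\le m/2$, apply this to all $J$ of size $m-y$. For $y=\lfloor m/2\rfloor+1$, apply it to all $J$ of size $\ell$. In both cases there are at most $n^y$ choices for $Y$ and at most $n^y$ for $J$. Since $\sum_{y\ge1}n^{-y}\to0$, a.a.s.\ none of these intersections is empty. It follows that
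\[
|T(Y)|>|Y|\quad\text{if }1\le|Y|\le m/2,\qquad |T(Y)|>m-\ell\quad\text{if }|Y|>m/2 .
\]
Together with the assumption on $S(Y)$, this gives (S2) and the last assertion. The last assertion implies (S3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flex}]
(a) Set
\[
m=\Big\lceil\frac{400\,np\log n}{\varepsilon\log^2(np)}\Big\rceil,\qquad K=\Big\lceil\frac{5\log n}{\log m}\Big\rceil,\qquad\ell=\lfloor\sqrt m\rfloor .
\]
We have $m\ge np/\log n\ge\sqrt{np}$, so $m$ exceeds every fixed power of $\log n$. Considering $np\le\sqrt n$ and $np>\sqrt n$ separately shows that $m\le n$. Hence $K\le6\log n/\log m$ and $2K\le\ell\le m/2$.

Inside $[m]$ take $K$ disjoint palettes of $m'=\lfloor m/K\rfloor$ colors each. For each palette, independently, color the vertices by a uniformly random equipartition. Let $S_v$ consist of the $K$ colors of $v$. Each color is used at most $\Delta=\lceil n/m'\rceil\le4Kn/m$ times.

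Let $y=\lfloor m/2\rfloor+1$, and fix a $y$-set $Y$ of vertices and an $\ell$-set $J\subseteq[m]$. In each palette, the vertices whose color is in $J$ form a uniformly random set of size at most $\ell\Delta$. Therefore
\[
\P\big(S(Y)\subseteq J\big)\le(\ell\Delta/n)^{Ky}\le(4K/\sqrt m)^{Ky}\le m^{-0.45Ky}\le n^{-2.25y}.
\]
There are at most $n^{2y}$ pairs $(Y,J)$. So we can fix the colorings such that $|S(Y)|\ge\ell$ whenever $|Y|>m/2$.

It remains to check \eqref{eq:condition}. Since $\log m\ge\frac12\log(np)$, we have $m\log^2m\ge100np\log n/\varepsilon$. Also $1-p\ge e^{-p/\varepsilon}$, because $p\le1-\varepsilon$. Hence
\[
(1-p)^\Delta\ge\exp\Big(-\frac{24\,np\log n}{\varepsilon\,m\log m}\Big)\ge m^{-1/4}.
\]
Thus $(1-p)^\Delta\ell\ge m^{1/4}/2\ge12K\log n$. Lemmas~\ref{lem:system} and~\ref{lem:mechanism} give a flexible framework for every $2m\le d<n$.

(b) Take $K=1$ and $m=\lceil(1+\varepsilon/3)n/\log_bn\rceil$, and let the singletons $S_v$ describe an equipartition of $[n]$ into $m$ classes. We may take $\Delta=\lceil n/m\rceil=O(\log n)$ and $\ell=\lfloor m/(2\Delta)\rfloor=n^{1-o(1)}$. Then
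\[
(1-p)^\Delta\ge b^{-1}n^{-1/(1+\varepsilon/3)},
\]
so \eqref{eq:condition} holds, and the same two lemmas apply.
\end{proof}

\subsection{A large zero submatrix}

The next lemma yields a large set on which two equivalent frameworks are congruent. The counting follows~\cite{GRW,ABGMM}. We write $M[A,B]$ for the submatrix with rows $A$ and columns $B$, and $M[A]=M[A,A]$.

\begin{lemma}\label{lem:zero}
Let $G\sim G(n,p)$ and $k=14\log n/p$. A.a.s.\ the following holds for every real symmetric $n\times n$ matrix $M$ that vanishes on the diagonal and on the edges of $G$. There is a set $A$ with $|A|\ge n-k\rank M$ and $M[A]=0$.
\end{lemma}
\begin{proof}
Given $M$, choose $A$ to maximize $|A|-k\rank M[A]$. Comparison with $[n]$ gives $|A|\ge n-k\rank M$. Let $N$ be obtained from $M$ by replacing all entries outside $A\times A$ by zero, and suppose that $\rho=\rank N\ge1$. We show that a.a.s.\ this does not happen for any $M$.

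Let $w(u)$ be the number of nonzero entries in row $u$ of $N$, and let $W=\sum_uw(u)$. Choose a row basis $I\subseteq A$ of $N$ greedily, in nondecreasing order of $w$. For an integer $\tau\ge0$, let $A_\tau=\{u\in A:w(u)\le\tau\}$. The rows in $I\cap A_\tau$ span the rows in $A_\tau$, so $|I\cap A_\tau|\ge\rank M[A_\tau]$. By the choice of $A$,
\[
|I\setminus A_\tau|\le\rho-\rank M[A_\tau]\le|A\setminus A_\tau|/k .
\]
Summing over $\tau\ge0$ gives
\[
1\le s:=\sum_{i\in I}w(i)\le W/k .
\]
The nonzero entries of $N$ therefore form a graph with $W/2\ge ks/2$ edges, none of which is in $G$.

We count these graphs for a given $s$. Since $N$ is symmetric, $N[I]$ is invertible and
\[
N=N[I,[n]]^{\mathsf T}\,N[I]^{-1}\,N[I,[n]] .
\]
There are at most $n^{2s}$ choices for the positions of the nonzero entries in the rows $I$, and these positions determine $I$. Let $X$ be the $I\times[n]$ matrix with variables in these $s$ positions and zeros elsewhere. The zero pattern of $N$ is a zero pattern of the $n^2$ entries of $X^{\mathsf T}\adj(X[I])X$, which have degree at most $\rho+1\le n+1$. By Fact~\ref{fct:RBG} there are at most $(n^3+2n^2)^s\le n^{4s}$ such patterns.

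So there are at most $n^{6s}$ candidate graphs. Each is edge-disjoint from $G$ with probability at most $e^{-pks/2}=n^{-7s}$. The total probability is at most $\sum_{s\ge1}n^{-s}\to0$.
\end{proof}

\subsection{Frameworks with no short cycles}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
For the upper bound, take a nonsingular square submatrix of $R(G,\p)$ and apply the Laplace expansion along the blocks of columns belonging to the vertices. A nonzero term partitions the rows into sets $E_u$, where the edges of $E_u$ contain $u$ and have independent directions. Orient $E_u$ away from $u$.

For the lower bound, let $F$ be a set of $N=\nu(G,\p)\ge1$ edges, oriented as in the definition. Let $V_u$ be the span of the directions of the edges leaving $u$, and let $d_u=\dim V_u$, so that $\sum_ud_u=N$. For $e=uv\in F$, let $x_{u,e}$ be the orthogonal projection of $\p(u)-\p(v)$ onto $V_u\cong\R^{d_u}$. Restrict $R(G,\p)$ to the rows $F$ and to the subspace $\bigoplus_uV_u$. This gives an $N\times N$ matrix whose row $e=uv$ has $x_{u,e}$ in block $u$, $x_{v,e}$ in block $v$, and zeros elsewhere. It suffices to show that its nullity $z$ is at most $5N/\log g$.

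\smallskip\noindent\emph{Rescaling.} For variables $(w_e)_{e\in F}$, put
\[
D_u(w)=\sum_{e\in F:\,u\in e}w_e\,x_{u,e}x_{u,e}^{\mathsf T},\qquad f(w)=\prod_u\det D_u(w).
\]
The polynomial $f$ is homogeneous of degree $N$. If all $w_e$ have positive real part, then each $D_u(w)$ has positive definite Hermitian part, so $f(w)\ne0$. By the Cauchy--Binet formula, $f$ has nonnegative coefficients, and the coefficient of $\prod_ew_e$ is
\[
c(x)=\sum_O\prod_u\det\big(x_{u,e}:e\text{ leaves }u\text{ in }O\big)^2 .
\]
Here $O$ ranges over the orientations of $F$ with out-degrees $(d_u)$. The given orientation shows that $\Capa f\ge c(x)>0$. Choose positive weights $w$ with $f(w)/\prod_ew_e\le\exp(1)\Capa f$, and put
\[
y_{u,e}=\sqrt{w_e}\,D_u(w)^{-1/2}x_{u,e}.
\]
Replacing $x$ by $y$ multiplies our matrix on both sides by invertible matrices, so the resulting matrix $B$ still has nullity $z$. By construction and by Fact~\ref{fct:gurvits},
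\begin{equation}\label{eq:scaled}
\sum_{e\ni u}y_{u,e}y_{u,e}^{\mathsf T}=I\quad\text{for all }u,\qquad c(y)=c(x)\frac{\prod_ew_e}{f(w)}\ge\exp(-N).
\end{equation}

\smallskip\noindent\emph{Random signs.} Let $B_\sigma$ be obtained from $B$ by multiplying each $y_{u,e}$ by an independent uniform sign $\sigma_{u,e}$. In the Laplace expansion of $\det B_\sigma$ along the vertex blocks, the terms correspond to the orientations $O$ above. Different orientations contribute different products of signs, so $\E(\det B_\sigma)^2=c(y)$. Fix $\sigma$ such that $L_\sigma=B_\sigma^{\mathsf T}B_\sigma$ satisfies
\[
\log\det L_\sigma\ge-N,
\]
and let $L=B^{\mathsf T}B$. By \eqref{eq:scaled}, for every $\xi=(\xi_u)$,
\[
\|B_\sigma\xi\|^2\le2\sum_u\sum_{e\ni u}\langle y_{u,e},\xi_u\rangle^2=2\|\xi\|^2,
\]
and the same holds for $B$. Hence the spectra of $L$ and $L_\sigma$ lie in $[0,2]$.

\smallskip\noindent\emph{Comparing spectra.} The matrix $I-L_\sigma$ has zero diagonal blocks. Its block $(u,v)$ is $-\sigma_{u,e}\sigma_{v,e}\,y_{u,e}y_{v,e}^{\mathsf T}$ if $e=uv\in F$, and is zero otherwise. So $\tr(I-L_\sigma)^j$ is a sum over the closed walks of length $j$ in $F$. If $j\le g$, such a walk spans a tree and uses each edge an even number of times. The signs then cancel, and
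\[
\tr(I-L_\sigma)^j=\tr(I-L)^j\qquad(1\le j\le g).
\]
Let $\delta=1/g$. We have
\[
\log\det(L+\delta I)=N\log(1+\delta)-\sum_{j\ge1}\frac{\tr(I-L)^j}{j(1+\delta)^j},
\]
and likewise for $L_\sigma$. Every trace has absolute value at most $N$. The two series therefore differ by at most $2N\sum_{j>g}j^{-1}(1+\delta)^{-j}\le2N/(g\delta)=2N$. Consequently,
\[
\log\det(L+\delta I)\ge\log\det(L_\sigma+\delta I)-2N\ge-3N .
\]
On the other hand, $z$ eigenvalues of $L+\delta I$ equal $1/g$ and the others are at most $3$. So $-3N\le-z\log g+N\log3$, and $z\le5N/\log g$.
\end{proof}

\subsection{Proofs of the remaining theorems}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Part (ii) follows from Theorem~\ref{thm:flex}(a), since $\log(np)\ge\varepsilon\log n$.

For (i), we may assume that $np\ge200\log n$. Condition on the events of Lemma~\ref{lem:zero} and Claim~\ref{clm:expand}. Let $1\le d\le np/(200\log n)$, let $\p$ be in general position in $\R^d$, and let $\q$ be equivalent to $\p$. Define
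\[
M_{uv}=\|\p(u)-\p(v)\|^2-\|\q(u)-\q(v)\|^2 .
\]
With $h(u)=\|\p(u)\|^2-\|\q(u)\|^2$, we have
\[
M_{uv}=h(u)+h(v)-2\langle\p(u),\p(v)\rangle+2\langle\q(u),\q(v)\rangle,
\]
so $\rank M\le2d+2\le4d$. By Lemma~\ref{lem:zero}, $\p$ and $\q$ are congruent on a set of at least $n-56d\log n/p\ge n/2$ vertices.

Let $A$ be a largest set on which they are congruent. If $A\ne[n]$, then Claim~\ref{clm:expand} gives a vertex outside $A$ with at least $np/4\ge d+1$ neighbors in $A$. By Fact~\ref{fct:tri} this contradicts the choice of $A$. Hence $(G,\p)$ is globally rigid, and Fact~\ref{fct:avg} gives infinitesimal rigidity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The rank is at most $\min(|E(G)|,dn)$, and a.a.s.\ $|E(G)|=(1+o(1))n^2p/2$. Orient each edge of $G$ at random. Every out-degree is distributed as $\mathrm{Bin}(n-1,p/2)$. Since $np\to\infty$, Chebyshev's and Markov's inequalities show that a.a.s.\ all but $o(n)$ vertices have out-degree at least $(1-o(1))np/2$.

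Choose $g\to\infty$ so slowly that $g(np)^g=o(n)$, which is possible because $np\le n^{o(1)}$. A.a.s.\ $G$ has $o(n)$ cycles of length at most $g$. Delete an edge from each of them, and call the remaining graph $G'$.

Now let $d$ be arbitrary and $\p$ in general position in $\R^d$. At each vertex keep $d$ outgoing edges of $G'$, or all of them if there are fewer. Their directions are independent, so
\[
\nu(G',\p)\ge(1-o(1))\,n\min(d,np/2)-o(n)=(1-o(1))\min(|E(G)|,dn).
\]
The error terms do not depend on $d$ or $\p$. Applying Theorem~\ref{thm:girth} to $G'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $K=\lceil5\log n\rceil$ and $m=\lceil8K^2/\varepsilon\rceil$. For each $v\in[n]$, independently, choose a uniformly random pair $(S_v,T_v)$ of disjoint $K$-subsets of $[m]$. Join $u$ and $v$ if $S_u\cap T_v=S_v\cap T_u=\emptyset$. Then (S1) holds.

Given $(S_u,T_u)$, the other vertices are non-neighbors of $u$ independently, each with a probability between $1/m$ and $2K^2/m\le\varepsilon/4$. So a.a.s.\ (S3) holds and, by Chernoff's inequality, the minimum degree is at least $(1-\varepsilon)n$.

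If (S2) fails for a set $Y$ of size $y\le m$, then $S(Y)$ or $T(Y)$ lies in a set of size $\lfloor y/2\rfloor\le m/2$. The probability that this happens for some $Y$ is at most $\sum_{y\ge1}2n^ym^y2^{-Ky}\to0$. Lemma~\ref{lem:mechanism} now gives a flexible framework in $\R^{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
Regard $\Omega$ as the set of edges of $G\sim G(2n,p)$ between two fixed halves $V_1$ and $V_2$, which index the rows and the columns.

Let $r\le np/(200\log n)$, let $X$ be nondegenerate of rank $r$, and let $X'$ have rank at most $r$ and agree with $X$ on $\Omega$. Put $Z=X-X'$ and apply Lemma~\ref{lem:zero} to $\left(\begin{smallmatrix}0&Z\\Z^{\mathsf T}&0\end{smallmatrix}\right)$, whose rank is at most $4r$. We obtain sets $A_1\subseteq V_1$ and $A_2\subseteq V_2$ with $Z[A_1,A_2]=0$, which together omit at most $56r\log(2n)/p\le n/2$ indices. Enlarge them to a maximal pair with $Z[A_1,A_2]=0$.

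Suppose that some index is still omitted. By Claim~\ref{clm:expand} and symmetry, we may assume that a row $u\notin A_1$ has at least $r$ positions of $\Omega$ in the columns $A_2$. Fix $r$ rows of $X[A_1,A_2]=X'[A_1,A_2]$. They are independent, so they span the row spaces of both $X[V_1,A_2]$ and $X'[V_1,A_2]$. Thus $Z[\{u\},A_2]$ is a combination of these $r$ rows that vanishes in $r$ columns. By nondegeneracy it is zero, which contradicts maximality. Hence $X=X'$.

For the second assertion, use the separated system for $G$ from the proof of Theorem~\ref{thm:flex}(a). Its order is $m=O_\varepsilon(np/\log n)$. Let $\p_0,\p_\pi:V_1\cup V_2\to\R^m$ be the maps from Lemma~\ref{lem:mechanism} with real $\lambda_v$. The vectors $\p_0(v)$ are in linear general position. By Fact~\ref{fct:up}, we may append common coordinates to $\p_0$ and $\p_\pi$ so that this remains true in $\R^r$, for any $m\le r<n$. Define
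\[
X_{uv}=\langle\p_0(u),\p_0(v)\rangle,\qquad X'_{uv}=\langle\p_\pi(u),\p_\pi(v)\rangle\qquad(u\in V_1,\ v\in V_2).
\]
Then $X$ is nondegenerate of rank $r$, and $X'$ has rank at most $r$. They agree on $\Omega$ by \eqref{eq:inner}. Lemma~\ref{lem:system} gives $S(V_1)\cap T(V_2)\ne\emptyset$, so $X\ne X'$ by \eqref{eq:diff}.
\end{proof}

\section{Discussion and open problems}\label{sec:open}

\begin{enumerate}
\item Theorem~\ref{thm:threshold} determines the order of the critical dimension, but not its constant. For fixed $p$, we conjecture that Theorem~\ref{thm:flex}(b) is sharp for global rigidity, so that the critical dimension is $(1+o(1))n/\log_bn$. This is twice the chromatic number of $G(n,p)$.

\item For $\log n\ll np\le n^{o(1)}$ we have not determined the order. It is at least $np/\log n$ by Theorem~\ref{thm:threshold}(i). It is at most
\[
\frac{np}{1+\log^2(np)/\log n}
\]
by Theorem~\ref{thm:flex}(a) and Maxwell's count. We expect the upper bound to be correct. In that case, the generic order $np$ would survive in general position exactly when $\log(np)=O(\sqrt{\log n})$.

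\item Does Theorem~\ref{thm:rank} hold for all $p=o(1)$ with $np\to\infty$? If $np\le n^{\delta}$, our proof gives a relative error of $O(1/\log(1/\delta))$. For larger degrees, short cycles are too numerous to delete.

\item Our mechanisms are built after the graph is revealed. Suppose instead that a configuration in general position is fixed first. Is it a.a.s.\ globally rigid on $G(n,p)$ up to a dimension of order $np$, when $np\gg\log n$? Theorem~\ref{thm:threshold}(i) gives $np/\log n$.
\end{enumerate}

\end{document}
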